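\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fpaom}{\mathcal{F}^p_{\alpha,\omega}}
\newcommand{\Ares}{A^{restricted}_{\infty}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Littlewood-Paley formulas for arbitrary weights]
{Littlewood-Paley formulas for weighted Fock spaces induced by arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weights $\omega$ for which the Fock space $\Fpaom$ admits a
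Littlewood-Paley formula, assuming no regularity or symmetry. The conditions are a reverse
Carleson inequality and a descent property of a subharmonic minorant. For radial weights
they amount to two-sided Gaussian tail bounds. For weights of $A_\infty$-type on the discs
of radius $(1+|z|)^{-s}$, the formula always holds if $s<1$, and we determine when it
holds if $s=1$.
\end{abstract}
\maketitle

\section{Introduction}

Write $H(\C)$ for the entire functions and $dA$ for area measure. By a weight we mean a
nonnegative locally integrable function on $\C$ which is not zero almost everywhere.
Given $0<p,\alpha<\infty$ and a weight $\omega$, put
$$
d\mu=e^{-p\frac{\alpha}{2}|z|^2}\omega\,dA,\qquad
\|f\|_\mu^p=\int_\C|f|^p\,d\mu,\qquad \rho(z)=\frac1{1+|z|}.
$$
The weighted Fock space $\Fpaom$ is the set of $f\in H(\C)$ with $\|f\|_\mu<\infty$.
Our subject is the Littlewood-Paley formula of order $k\in\N$,
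\begin{equation}
\|f\|_\mu\asymp\sum_{j=0}^{k-1}|f^{(j)}(0)|+\|\rho^kf^{(k)}\|_\mu,\qquad f\in H(\C),
\tag{$\LP_k$}
\end{equation}
in which both sides may be infinite. The choice $f=1$ shows that it can only hold when
$\mu$ is finite.

For $\omega=1$ the formula is known from \cite{CZ,Co}. Cascante, F\`abrega and Pel\'aez
extended it to the class $\Ares$ of weights that satisfy some Muckenhoupt condition $A_q$
uniformly on the squares of a fixed side length. The class does not depend on that length
\cite{Is}.

\begin{lettertheorem}[{\cite[Theorem 1.1]{CFP}}]\label{th:A}
If $\omega\in\Ares$, then $(\LP_k)$ holds for all $0<p,\alpha<\infty$ and $k\in\N$.
\end{lettertheorem}

Later work on these spaces, such as \cite{Ch,CW}, keeps a hypothesis of Muckenhoupt type.
For smooth radial weights, Constantin and Pel\'aez \cite{CP} gave a sufficient condition
for a formula in which $\rho$ is adapted to the weight. In the unit disc, Pel\'aez and
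R\"atty\"a described the radial weights that admit a Littlewood-Paley formula \cite{PR1}
and treated a large class of nonradial ones \cite{PR2}. For sup-norms, Abanin and Tien
\cite{AT} characterized the boundedness of differentiation and integration for log-convex
radial weights. We know of no earlier characterization of the weights satisfying
$(\LP_1)$.

Our answer is expressed at the scale $\rho$. Let $\Theta(z)=(1+|z|)z$, and pull back the
Euclidean distance and area by this homeomorphism of $\C$:
$$
\beta(z,\zeta)=|\Theta(z)-\Theta(\zeta)|,\qquad dm=(1+|z|)(1+2|z|)\,dA.
$$
For finite $\mu$ and $\lambda>0$, define $\varphi_\lambda$ and $\mu_\lambda$ by
$$
e^{-p\varphi_\lambda(z)}=\int_\C e^{-\lambda\beta(z,\zeta)}\,d\mu(\zeta),\qquad
d\mu_\lambda=e^{-p\varphi_\lambda}\,dm,
$$
and let $\Phi_\lambda$ be the largest subharmonic minorant of $\varphi_\lambda$.
We say that a real function $\Psi$ on $\C$ \emph{descends} if there is $R>0$ such that for
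each $z$ with $|z|\ge R$ there is $\zeta$ with
$$
\beta(z,\zeta)\le R\qquad\text{and}\qquad\Psi(\zeta)\le\Psi(z)-1 .
$$

\begin{theorem}\label{th:main}
Let $0<p,\alpha<\infty$ and let $\omega$ be any weight such that $\mu$ is finite.
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $(\LP_1)$ holds;
\item[(ii)] $(\LP_k)$ holds for every $k\in\N$;
\item[(iii)] for some $\lambda>0$ (equivalently, for all large $\lambda$),
\begin{enumerate}
\item[(a)] $\|f\|_{\mu_\lambda}\lesssim\|f\|_\mu$ for $f\in H(\C)$, and
\item[(b)] $\Phi_\lambda$ descends.
\end{enumerate}
\end{enumerate}
Moreover, {\rm(a)} holds for some $\lambda$ if and only if
\begin{equation}\label{eq:U}
|f(0)|+\|\rho f'\|_\mu\lesssim\|f\|_\mu,\qquad f\in H(\C).
\end{equation}
\end{theorem}

Condition (b) is geometric. Condition (a) is a reverse Carleson inequality, and we do not
give a geometric description of it for arbitrary weights. Some condition of this kind is
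unavoidable, since the masses of $\omega$ on a prescribed partition into squares, however
fine, do not determine whether $(\LP_1)$ holds (Remark~\ref{rem:a}). In the next two
results (a) disappears.

\begin{theorem}\label{th:radial}
Let $0<p,\alpha<\infty$ and let $\omega$ be a radial weight. Then $(\LP_1)$ holds if and
only if there are $c,C>0$ such that, for all large $r$,
$$
e^{-Cr^2}\le\int_{|z|>r}e^{-p\frac\alpha2|z|^2}\omega(z)\,dA(z)\le e^{-cr^2}.
$$
\end{theorem}

In particular, $\omega$ may vanish on all the annuli $2^n<|z|<1.9\cdot2^n$.

For $0\le s\le1$, let $D_z$ be the disc of center $z$ and radius $\rho(z)^s$. We denote by
$A_\infty^{(s)}$ the class of a.e.\ positive weights satisfying this local form of
Hru\v s\v cev's condition \cite{Hr}:
\begin{equation}\label{eq:RJ}
\widehat\omega(z):=\frac1{|D_z|}\int_{D_z}\omega\,dA\le
C\exp\Big(\frac1{|D_z|}\int_{D_z}\log\omega\,dA\Big),\qquad z\in\C.
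\end{equation}
Jensen's inequality gives $\Ares\subset A_\infty^{(0)}$, so Theorem~\ref{th:A} is contained
in the case $s=0$ below. The class $A^{(s)}_\infty$ also contains every weight with
$|\nabla\log\omega|\lesssim(1+|z|)^s$.

\begin{theorem}\label{th:local}
Let $0<p,\alpha<\infty$ and $\omega\in A^{(s)}_\infty$.
\begin{enumerate}
\item[(i)] If $s<1$, then $(\LP_k)$ holds for every $k$.
\item[(ii)] If $s=1$ and $\mu$ is finite, then $(\LP_1)$ holds if and only if the largest
subharmonic minorant of $z\mapsto-\log\mu(D_z)$ descends.
\item[(iii)] If $s=1$ and $|\log\widehat\omega(z)|\lesssim\log(2+|z|)$, then $(\LP_k)$
holds for every $k$. This is sharp: for each nondecreasing unbounded function
$\kappa\ge1$, there is a weight in $A^{(1)}_\infty$ with $\mu$ finite and
$0\le\log\omega(z)\lesssim\kappa(|z|)\log(2+|z|)$ for which $(\LP_1)$ fails.
\end{enumerate}
\end{theorem}

The proofs make no use of the Bergman projection. Our subharmonic minorant plays the role
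that the associated weight of \cite{BBT} plays for sup-norms, and integration along paths
is used for those norms in \cite{AT}. The passage to integral norms is
Lemma~\ref{le:key}. For the necessity of (b) we borrow Beurling's method of weak limits
and the use of peak functions from sampling theory \cite{MMO,OS}, together with
H\"ormander's estimate \cite{Ho}.

Section~\ref{sec:min} collects the facts we need on $\beta$ and on subharmonic minorants.
Section~\ref{sec:LP} deals with \eqref{eq:U} and with the sufficiency of (iii).
The necessity is proved in Section~\ref{sec:nec}, and Theorems~\ref{th:radial}
and~\ref{th:local} in Section~\ref{sec:app}.

The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to
constants that do not depend on the variables or on the entire function involved.
Euclidean discs are written $D(z,r)$ and $\beta$-balls $B(z,r)$. The Riesz measure of a
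subharmonic function $u$ is $\Delta u/2\pi$.

\section{Lipschitz weights and their subharmonic minorants}\label{sec:min}

\subsection{The metric $\beta$}
We have
$$
\Theta(z)-\Theta(\zeta)=(z-\zeta)\Big(1+\frac{|z|+|\zeta|}2\Big)
+\frac{z+\zeta}2\,(|z|-|\zeta|),
$$
and the two summands have nonnegative scalar product. Hence
\begin{equation}\label{eq:beta}
|z-\zeta|\Big(1+\frac{|z|+|\zeta|}2\Big)\le\beta(z,\zeta)\le|z-\zeta|(1+|z|+|\zeta|).
\end{equation}
Thus $D(z,\rho(z))\subset B(z,2)$ and $B(z,t)\subset D(z,2t\rho(z))$. Also,
$$
\frac{\rho(z)}{\rho(\zeta)}\le1+|z-\zeta|,\qquad m(B(z,t))=\pi t^2,\qquad
\rho^{-2}dA\le dm\le2\rho^{-2}dA .
$$

The word \emph{Lipschitz} will refer to $\beta$. We call a measurable function $\Psi$
\emph{almost Lipschitz} if $|\Psi(z)-\Psi(\zeta)|\le C(1+\beta(z,\zeta))$. In this case
$\Psi$ differs by a bounded function from the Lipschitz function
$\inf_\zeta(\Psi(\zeta)+C\beta(\cdot,\zeta))$. The sub-mean value property and Cauchy's
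estimate on $D(z,\rho(z))$ give, for such $\Psi$,
\begin{equation}\label{eq:sub}
\big(|f(z)|+\rho(z)|f'(z)|\big)^pe^{-p\Psi(z)}\lesssim\int_{B(z,2)}|f|^pe^{-p\Psi}\,dm,
\qquad f\in H(\C).
\end{equation}

If $\mu$ is finite, then $\mu_\lambda$ is finite and $\varphi_\lambda$ is Lipschitz and
bounded below. Integrate \eqref{eq:sub} with $\Psi=0$ against $\mu$, and use
$\mu(B(\zeta,2))\le e^{2\lambda}e^{-p\varphi_\lambda(\zeta)}$. Together with
\eqref{eq:sub} for $\Psi=\varphi_\lambda$, this yields
\begin{equation}\label{eq:easy}
\|f\|_\mu+\|\rho f'\|_\mu+\sup_\C|f|e^{-\varphi_\lambda}\lesssim\|f\|_{\mu_\lambda}.
\end{equation}

\subsection{The largest subharmonic minorant}

\begin{lemma}\label{le:env}
Let $\varphi$ be Lipschitz and bounded below, let $\Phi$ be its largest subharmonic
minorant, and let $\nu$ be the Riesz measure of $\Phi$. Then $\Phi$ is bounded below and
almost Lipschitz, $\nu$ is supported on $\{\Phi=\varphi\}$, and
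$\sup_z\nu(B(z,2))<\infty$. Moreover, with $d\sigma=e^{-p\varphi}dm$,
\begin{equation}\label{eq:point}
|f(z)|\lesssim\|f\|_\sigma e^{\Phi(z)},\qquad f\in H(\C).
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\inf\varphi\le\Phi\le\varphi$. If $\Phi(z)<\varphi(z)$, then $\Phi<c<\varphi$ on a
closed disc around $z$ for some constant $c$. The Poisson modification of $\Phi$ in this
disc is still a minorant of $\varphi$, so $\Phi$ is harmonic there.

For $|t|\le1$ and $|z|>2$, let $\gamma_t(z)=z\sqrt{1+t/z^2}$. Then
$|\gamma_t(z)-z|\le1/|z|$, so $\beta(z,\gamma_t(z))\le3$ and
$\Phi\circ\gamma_t\le\varphi+C$. Choose $C'\ge C$, independent of $t$, such that
$\Phi\circ\gamma_t-C'\le\inf\Phi$ for $2<|z|<4$. The function equal to $\Phi$ for $|z|<4$
and to $\max\{\Phi,\Phi\circ\gamma_t-C'\}$ for $|z|>2$ is a subharmonic minorant of
$\varphi$. Hence $\Phi\circ\gamma_t\le\Phi+C'$. If $|z|>2$ and $\beta(z,\zeta)\le1/2$,
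then $t=\zeta^2-z^2$ satisfies $|t|\le1$ and $\zeta=\gamma_t(z)$. Since $\Phi$ is locally
bounded and $\beta$ is a geodesic metric, $\Phi$ is almost Lipschitz.

The bound for $\nu$ follows from Jensen's formula on $D(z,8\rho(z))$. Finally,
\eqref{eq:sub} shows that $\log|f|-\log(C\|f\|_\sigma)$ is a subharmonic minorant of
$\varphi$, which gives \eqref{eq:point}.
\end{proof}

\subsection{Descending functions}
If $\Psi$ descends and $|z|\ge(n+1)R$, the definition can be applied $n$ times in
succession starting from $z$. So descent is preserved when $\Psi$ is multiplied by a
positive constant or a bounded function is added to it. Put
$$
Sg(z)=\int_0^z\xi g(\xi)\,d\xi,\qquad g\in H(\C).
$$

\begin{lemma}\label{le:path}
Suppose that $\Psi$ is almost Lipschitz, bounded below, and descends. Then
$\Psi(z)\ge c|z|^2-C$ for some $c>0$, and
$$
|Sg(z)|^pe^{-p\Psi(z)}\lesssim\sum_{j=1}^\infty e^{-pj/2}\int_{B(z,Cj)}|g|^pe^{-p\Psi}\,dm .
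$$
\end{lemma}

\begin{proof}
Starting from $z_0=z$, choose $z_{j+1}$ with $\beta(z_j,z_{j+1})\le R$ and
$\Psi(z_{j+1})\le\Psi(z_j)-1$, as long as $|z_j|\ge R$. The process stops at some $z_n$
with $n\le\Psi(z)-\inf\Psi$. Put $z_{n+1}=0$ and $R_1=R+R^2$. Then
$|z|^2\le\beta(z,0)\le(n+1)R_1$, which is the first assertion.

By \eqref{eq:beta}, each point $\xi$ of the segment $[z_j,z_{j+1}]$ satisfies
$\beta(z_j,\xi)\le4R_1$, and the integral of $|\xi|\,|d\xi|$ over the segment is at most
$2R_1$. Since $\Psi(z_j)\le\Psi(z)-j$ for $j\le n$, \eqref{eq:sub} gives
$$
|Sg(z)|e^{-\Psi(z)}\lesssim\sum_{j=0}^ne^{-j}
\Big(\int_{B(z,C(j+1))}|g|^pe^{-p\Psi}\,dm\Big)^{1/p}.
$$
To finish, use $(\sum_je^{-j}x_j)^p\lesssim\sup_je^{-pj/2}x_j^p$ for $x_j\ge0$.
\end{proof}

\section{A Littlewood-Paley formula for $\Fpaom$}\label{sec:LP}

\subsection{Preliminary results}
In this subsection $\mu$ is any finite, nonzero, absolutely continuous measure, and
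$\|\cdot\|=\|\cdot\|_\mu$. We say that $\mu$ \emph{controls compact sets} if
$\sup_K|f|\le C_K\|f\|$ for each compact $K$. Define
$$
Lf(z)=\frac{f(z)-f(0)}z,\qquad Tf=L(f').
$$
Thus $f'=f'(0)+zTf$ and $f=f(0)+f'(0)z+STf$.

\begin{lemma}\label{le:shift}
If $\mu$ controls compact sets, then so does $\rho^p\mu$, and
$\|\rho g\|\asymp|g(0)|+\|Lg\|$ for $g\in H(\C)$. In particular, $(\LP_1)$ is then
equivalent to
\begin{equation}\label{eq:T}
\|f\|\asymp|f(0)|+|f'(0)|+\|Tf\|,\qquad f\in H(\C).
\end{equation}
\end{lemma}

\begin{proof}
The inequality $\lesssim$ follows from $g=g(0)+zLg$. If $\|\rho g\|<\infty$, then
$\|Lg\|<\infty$, and for $0<\delta<1$,
$$
\|Lg\|^p\le C\mu(D(0,\delta))\|Lg\|^p+C_\delta\big(\|\rho g\|^p+|g(0)|^p\big).
$$
A small $\delta$ gives $\|Lg\|\lesssim\|\rho g\|+|g(0)|$.

Suppose that $g_n(0)=1$ and $\|\rho g_n\|\to0$. Then $\|Lg_n\|$ is bounded, so a
subsequence of $g_n$ converges locally uniformly to an entire function $g$ with $g(0)=1$.
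By Fatou's lemma $g=0$ $\mu$-a.e., which is impossible. Hence
$|g(0)|\lesssim\|\rho g\|$. The remaining assertions follow.
\end{proof}

Note that \eqref{eq:T} depends only on the equivalence class of the quasinorm on $H(\C)$.

\begin{proposition}\label{pr:upper}
If \eqref{eq:U} holds, then $\mu$ controls compact sets and
$\|f\|_{\mu_\lambda}\asymp\|f\|$ for all large $\lambda$. Conversely, if {\rm(a)} holds
for some $\lambda$, then \eqref{eq:U} holds.
\end{proposition}

\begin{proof}
The converse follows from \eqref{eq:easy}. Assume \eqref{eq:U}, and let $\|f\|<\infty$ and
$u=Lf$. Then $\|u\|<\infty$ and $u=f'-zu'$. Use this identity on $D(0,\delta)$, the bound
$|u|\le(|f|+|f(0)|)/\delta$ elsewhere, and \eqref{eq:U} for both $f$ and $u$. We get
$$
\|u\|^p\le C\delta^p\|u\|^p+C_\delta\|f\|^p,
$$
so $L$ is bounded. The Taylor coefficients $f_n=L^nf(0)$ therefore satisfy
$|f_n|\le C^{n+1}\|f\|$, whence $|Tf|\lesssim\|f\|$ on a fixed disc around $0$. Outside
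that disc, $|Tf|\lesssim\rho|f'|+|f'(0)|$. So $\|Tf\|\le M\|f\|$ for some $M\ge1$, and
$$
|T^nf(0)|+|(T^nf)'(0)|\lesssim M^n\|f\| .
$$
Since $T^nf(0)=(2n)!!\,f_{2n}$ and $(T^nf)'(0)=(2n+1)!!\,f_{2n+1}$, we obtain
$|f_{2n}|+|f_{2n+1}|\lesssim M^n\|f\|/n!$. Hence $\mu$ controls compact sets.

Fix $z,\zeta\in\C$, and put $q(\xi)=(\zeta^2-\xi^2)/2$ and
$I_n=\int_z^\zeta\frac{q(\xi)^n}{n!}(T^nf)'(\xi)\,d\xi$. Then $I_0=f(\zeta)-f(z)$, and
$I_n\to0$ because $\mu$ controls compact sets. Writing
$(T^nf)'(\xi)=(T^nf)'(0)+\xi T^{n+1}f(\xi)$ and integrating by parts, we find
$$
I_n=(T^nf)'(0)\int_z^\zeta\frac{q(\xi)^n}{n!}\,d\xi
+\frac{q(z)^{n+1}}{(n+1)!}T^{n+1}f(z)+I_{n+1}.
$$
Therefore
$$
f(\zeta)=\sum_{n\ge0}\frac{q(z)^n}{n!}T^nf(z)
+\sum_{n\ge0}(T^nf)'(0)\int_z^\zeta\frac{q(\xi)^n}{n!}\,d\xi .
$$
On $[z,\zeta]$ we have $|q|\le2\beta(z,\zeta)$. The function
$F=\sup_n(2M)^{-n}|T^nf|$ satisfies $\|F\|^p\le\sum_n2^{-np}\|f\|^p$, and the last
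identity gives
$$
|f(\zeta)|\lesssim e^{4M\beta(z,\zeta)}\big(F(z)+\|f\|\big).
$$
For $\lambda>4pM$ it follows that
$$
\|f\|_{\mu_\lambda}^p=\iint|f(\zeta)|^pe^{-\lambda\beta(z,\zeta)}\,dm(\zeta)\,d\mu(z)
\lesssim\|f\|^p .
$$
The opposite inequality is part of \eqref{eq:easy}.
\end{proof}

\begin{lemma}\label{le:order}
If $(\LP_1)$ holds for $\mu$, then it holds for $\rho^p\mu$. Consequently, $(\LP_k)$ holds
for $\mu$ and every $k$.
\end{lemma}

\begin{proof}
Write $\|g\|_j=\|\rho^jg\|$ and $Jg(z)=\int_0^zg$, so that $\|Jg\|_0\asymp\|g\|_1$.
By Proposition~\ref{pr:upper}, Lemma~\ref{le:shift} applies to $\mu$ and to $\rho^p\mu$.
From $g'=Lg+z(Lg)'$ we get
$$
|g(0)|+\|g'\|_2\lesssim|g(0)|+\|Lg\|_0\asymp\|g\|_1 .
$$
Conversely, let $V=JTg$. Then $g=g(0)+g'(0)z+zV-JV$ and
$\|JV\|_0\lesssim\|V\|_0\asymp\|Tg\|_1$. So
$$
\|g\|_1\lesssim|g(0)|+|g'(0)|+\|Tg\|_1\asymp|g(0)|+\|g'\|_2 .
$$
The last assertion follows by induction.
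\end{proof}

\subsection{Main estimates}
Now let $\varphi$, $\Phi$, $\nu$ and $\sigma$ be as in Lemma~\ref{le:env}. If $\Phi$
descends, Lemma~\ref{le:path} bounds $Sg$ by integrals of $|g|^pe^{-p\Phi}$, and
$e^{-p\Phi}$ may be far larger than $e^{-p\varphi}$. The next lemma shows that on average
the loss is only polynomial.

\begin{lemma}\label{le:key}
For $g\in H(\C)$ and $t\ge1$,
$$
\int_\C e^{p(\Phi(z)-\varphi(z))}\Big(\int_{B(z,t)}|g|^pe^{-p\Phi}\,dm\Big)dm(z)
\lesssim t^{10}\|g\|_\sigma^p .
$$
\end{lemma}

\begin{proof}
Assume $\|g\|_\sigma=1$, and put $u=|g|^pe^{-p\Phi}$ and
$d\eta=|g|^pe^{-p\varphi}d\nu$. By \eqref{eq:point}, $u\lesssim1$. By \eqref{eq:sub},
Fubini's theorem and Lemma~\ref{le:env}, $\eta(\C)\lesssim1$.

We first show that $\Delta u\ge-C\eta$ in the sense of distributions. Let
$\Phi_\ep\ge\Phi$ be the standard mollifications of $\Phi$, and let
$u_\ep=(|g|^2+\ep)^{p/2}e^{-p\Phi_\ep}$. Then
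$$
\Delta u_\ep\ge u_\ep\Delta\log u_\ep\ge-pu_\ep\Delta\Phi_\ep .
$$
On a given compact set and for small $\ep$, each point of the support of $\Delta\Phi_\ep$
lies within $\beta$-distance $1$ of $\{\Phi=\varphi\}$. At such a point
$\Phi_\ep\ge\varphi-C$, with $C$ independent of the compact set. So
$\Delta u_\ep\ge-C(|g|^2+\ep)^{p/2}e^{-p\varphi}\Delta\Phi_\ep$ there. We may let
$\ep\to0$, because $|g|^pe^{-p\varphi}$ is continuous.

Thus $\tau=\Delta u+C\eta$ is a positive measure. Fix $\chi\in C_c^\infty(\C)$ with
$0\le\chi\le1$ and $\chi=1$ near $0$. Testing against $\chi(\cdot/R)$ and letting
$R\to\infty$, we get
$$
\tau(\C)\le\|u\|_\infty\int_\C|\Delta\chi|\,dA+C\eta(\C)\lesssim1 .
$$
Locally, $u$ agrees a.e.\ with a difference of subharmonic functions, and
$\Delta u\le\tau$. By Jensen's formula, for a.e.\ $z$ the mean of $u$ over
$D(z,2t\rho(z))$ is at most $u(z)+U(z)$, where
$$
U(z)=\frac1{2\pi}\int_\C\log^+\frac{2t\rho(z)}{|z-\zeta|}\,d\tau(\zeta).
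$$
This disc contains $B(z,t)$, and $(3t)^{-1}\le\rho(z)/\rho(\zeta)\le3t$ at each of its
points $\zeta$. Hence $\int_{B(z,t)}u\,dm\lesssim t^4(u(z)+U(z))$ and
$$
\int_\C U\,dm\lesssim\int_\C\frac{t^2}{\rho(\zeta)^2}
\int_\C\log^+\frac{6t^2\rho(\zeta)}{|z-\zeta|}\,dA(z)\,d\tau(\zeta)\lesssim t^6 .
$$
The lemma follows, since $e^{p(\Phi-\varphi)}\le1$ and
$\int e^{p(\Phi-\varphi)}u\,dm=1$.
\end{proof}

\begin{proposition}\label{pr:suff}
If either $\Phi$ or $\varphi$ descends, then $(\LP_1)$ holds for $\sigma$.
\end{proposition}

\begin{proof}
In both cases $\varphi\ge c|z|^2-C$ by Lemma~\ref{le:path}, so $1,z\in L^p(\sigma)$.
By \eqref{eq:sub}, $\sigma$ controls compact sets and satisfies \eqref{eq:U}. In view of
Lemma~\ref{le:shift} and $f=f(0)+f'(0)z+STf$, it remains to prove that
$\|Sg\|_\sigma\lesssim\|g\|_\sigma$.

If $\Phi$ descends, multiply the estimate of Lemma~\ref{le:path} for $\Psi=\Phi$ by
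$e^{p(\Phi-\varphi)}$ and integrate against $m$. Lemma~\ref{le:key} gives
$\|Sg\|_\sigma^p\lesssim\sum_je^{-pj/2}j^{10}\|g\|_\sigma^p$. If $\varphi$ descends, take
$\Psi=\varphi$ and use Fubini's theorem.
\end{proof}

\section{Necessity of the descent condition}\label{sec:nec}

We keep the notation of Lemma~\ref{le:env}. The aim of this section is the following
converse.

\begin{proposition}\label{pr:nec}
If $(\LP_1)$ holds for $\sigma$, then $\Phi$ descends.
\end{proposition}

For $a\in\C$ we use the variable $w$ given by $z=a+\rho(a)w$. We put
$\phi_a(w)=\Phi(z)-\Phi(a)$ and denote its Riesz measure by $\nu_a$. Both
$\rho(z)/\rho(a)$ and its inverse are at most $1+|w|$. By \eqref{eq:beta},
\begin{equation}\label{eq:scale}
\beta(z,z')\le4|w-w'|\qquad\text{if }|w|,|w'|\le|a|^2 .
\end{equation}
Since $\Phi$ is almost Lipschitz, there is $C_0$ such that every $\phi=\phi_a$ satisfies
\begin{equation}\label{eq:class}
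|\phi(0)|\le C_0,\qquad|\phi(w)-\phi(w')|\le C_0\quad\text{if }|w-w'|\le(1+|w|)^{-1}.
\end{equation}

\subsection{Test functions}
In the next two lemmas, $\phi$ is any subharmonic function satisfying \eqref{eq:class},
$r\ge1$, and the constants depend only on $C_0$ and $N$.

\begin{lemma}\label{le:pot}
Let $\nu_0$ be a positive measure on $\overline D(0,r)$ of mass $N_0\le N$, not exceeding
the Riesz measure of $\phi$. Then
$V(w)=\int\log\frac{|w-\zeta|}{1+|\zeta|}\,d\nu_0(\zeta)$ satisfies
$$
|V(w)|\le C\log(2+|w|),\qquad-C\log(2r)\le V(w)-N_0\log(1+|w|)\le0 .
$$
\end{lemma}

\begin{proof}
The upper bounds follow from $|w-\zeta|\le(1+|w|)(1+|\zeta|)$. Let
$\delta=(1+|w|)^{-1}$. Jensen's formula and \eqref{eq:class} give
$\int\log^+(\delta/|w-\zeta|)\,d\nu_0(\zeta)\le C_0$. Moreover,
$$
\max\{\delta,|w-\zeta|\}\ge\tfrac12\delta(1+|w-\zeta|)\ge\tfrac12\delta^2(1+|\zeta|).
$$
Hence $V(w)\ge-N_0\log(2/\delta^2)-C_0$. This proves the first estimate, and also the
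second one for $|w|\le2r$. For $|w|\ge2r$, use $|w-\zeta|\ge(1+|w|)/3$ and
$1+|\zeta|\le2r$.
\end{proof}

We shall use H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}: if $\psi$ is subharmonic on
$\C$ and $\int|h|^2e^{-2\psi}dA<\infty$, then $\bar\partial v=h$ has a solution with
$$
\int_\C|v|^2e^{-2\psi}(1+|w|^2)^{-2}\,dA\le\int_\C|h|^2e^{-2\psi}\,dA .
$$
Put $\|f\|_{\phi,j}^2=\int|f|^2e^{-2\phi}(1+|w|)^{2j}dA$. Working on the disc
$D(w,(1+|w|)^{-1})$, we see that every entire $f$ satisfies
\begin{equation}\label{eq:L2point}
|f(w)|+\frac{|f'(w)|}{1+|w|}\le C\|f\|_{\phi,N-3}(1+|w|)^{4-N}e^{\phi(w)}.
\end{equation}

\begin{lemma}\label{le:dbar}
Suppose that the Riesz measure of $\phi$ gives mass at least $N$ to $\overline D(0,r)$.
If $g\in C_c^\infty(\C)$ is holomorphic on $D(0,1)$, there is an entire $f$ with
$f(0)=g(0)$ and
$$
\|f-g\|_{\phi,N-3}\le(2r)^C\|\bar\partial g\|_{\phi,N}.
$$
In particular, there is an entire $f$ with
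\begin{equation}\label{eq:peak}
f(0)=1,\qquad|f(w)|\le(2r)^C(1+|w|)^{4-N}e^{\phi(w)}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\nu_0$ of mass $N$ in Lemma~\ref{le:pot}. Then $\psi=\phi-V$ is subharmonic, and
$$
(2r)^{-C}(1+|w|)^Ne^{-\phi}\le e^{-\psi}\le(1+|w|)^Ne^{-\phi}.
$$
Solve $\bar\partial v=\bar\partial g/w$ by H\"ormander's theorem, and set $f=g-wv$.
For \eqref{eq:peak}, let $g$ be a fixed cut-off function equal to $1$ on $D(0,1)$, and
apply \eqref{eq:L2point}.
\end{proof}

From now on $N>6+4/p$. Given an entire $f$, let $F(z)=e^{\Phi(a)}f(w)$. Since
$\varphi\ge\Phi$ and $dm(z)\le2(1+|w|)^2dA(w)$,
\begin{equation}\label{eq:change}
\|F\|_\sigma^p\le2\int_\C|f|^pe^{-p\phi_a}(1+|w|)^2\,dA(w).
\end{equation}

\begin{lemma}\label{le:ascent}
Assume $(\LP_1)$ for $\sigma$. There are $c,C>0$ such that, whenever $1\le t\le|a|$,
$r\ge1$ and $\nu_a(\overline D(0,r))\ge N$,
$$
\max_{|w|\le t}\phi_a(w)\ge ct-C\log(2r).
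$$
\end{lemma}

\begin{proof}
By \eqref{eq:peak} and \eqref{eq:change}, there is $F\in H(\C)$ with $F(a)=e^{\Phi(a)}$
and $\|F\|_\sigma\le(2r)^C$. By $(\LP_1)$, $\|Sg\|_\sigma\le M\|g\|_\sigma$ for some $M$.
So \eqref{eq:point} gives $|S^kF|\le(2r)^CM^ke^\Phi$ for all $k\ge0$.

For $|\xi|\le t/4$, put $z(\xi)=a\sqrt{1+2\xi/a^2}$. Then $|z(\xi)-a|\le t\rho(a)$ and
$z'(\xi)=1/z(\xi)$. Hence the $k$-th derivative of $S^kF(z(\xi))$ is $F(z(\xi))$.
Cauchy's estimate at $\xi=0$ yields
$$
1\le k!\,(4M/t)^k(2r)^C\exp\Big(\max_{|w|\le t}\phi_a\Big).
$$
For $k=\lfloor t/(4eM)\rfloor$ we have $k!\,(4M/t)^k\le e^{-k}$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{pr:nec}}
Suppose that $\Phi$ does not descend. By \eqref{eq:scale}, there are points $a_n$ such
that $\phi_n=\phi_{a_n}$ satisfies
\begin{equation}\label{eq:bad}
|a_n|\ge n,\qquad\phi_n\ge-1\quad\text{on }D(0,n/4).
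\end{equation}
Write $\nu_n=\nu_{a_n}$. The next lemma does not assume $(\LP_1)$.

\begin{lemma}\label{le:flat}
Assume \eqref{eq:bad}. If $s_n\to\infty$, $s_n\le|a_n|^2$ and $\nu_n(D(0,s_n))$ is
bounded, then $\max_{|w|\le\sqrt{s_n}}\phi_n(w)=o(\sqrt{s_n})$.
\end{lemma}

\begin{proof}
Let $V_n$ be the function of Lemma~\ref{le:pot} for the restriction of $\nu_n$ to
$D(0,s_n)$. Then $H_n=\phi_n-V_n$ is harmonic on this disc, and $|H_n(0)|\le C$.
By \eqref{eq:scale}, $|H_n|\lesssim s_n$ on the disc, so the second derivatives of $H_n$
are $O(1/s_n)$ on $D(0,s_n/2)$.

For fixed $t\ge1$ and large $n$, we have $H_n\ge-C\log(2+t)$ on $D(0,t)$. Harnack's
inequality gives $|\nabla H_n(0)|\lesssim t^{-1}\log(2+t)$. Hence $\nabla H_n(0)\to0$.
The lemma now follows from Taylor's formula, which gives
$$
\phi_n(w)\le C\log(2+|w|)+|\nabla H_n(0)||w|+C|w|^2/s_n,\qquad|w|\le s_n/2 .\qedhere
$$
\end{proof}

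Now assume $(\LP_1)$ for $\sigma$. By induction, all monomials belong to $L^p(\sigma)$.
So \eqref{eq:point} gives $\Phi\ge k\log|z|-C_k$ for every $k$, and $\nu(\C)=\infty$ by
Jensen's formula.

The functions $\phi_n$ are locally uniformly bounded. After passing to a subsequence, they
converge in $L^1_{loc}$ to a subharmonic function $\phi\ge-1$, and $\nu_n$ converges
weakly to the Riesz measure $\nu_\infty$ of $\phi$. Using \eqref{eq:scale} and averaging
over discs, we find $C_1$ such that
$$
|\phi(w)-\phi(w')|\le C_1(1+|w-w'|),\qquad w,w'\in\C,
$$
and such that, on each compact set, $|\phi_n-\phi|\le C_1$ for all large $n$.

\medskip
\noindent\emph{Case 1: $\nu_\infty(\C)<\infty$.}
Take $N>\nu_\infty(\C)$, and let $r_n$ be the least $r\ge1$ with
$\nu_n(\overline D(0,r))\ge N$. Then $r_n\to\infty$. Also $r_n\lesssim|a_n|^2$, because a
fixed disc of the $z$-plane has $\nu$-measure at least $N$. Put
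$s_n=\min\{r_n,|a_n|^2\}$. Then $s_n\asymp r_n$, and $\nu_n(D(0,s_n))\le N$ for large $n$.
Lemma~\ref{le:ascent} with $t=\sqrt{s_n}$ contradicts Lemma~\ref{le:flat}.

\medskip
\noindent\emph{Case 2: $\nu_\infty(\C)=\infty$.}
There is $r\ge1$ with $\nu_n(\overline D(0,r))\ge N$ for all large $n$. Since $\nu$ is
supported on $\{\Phi=\varphi\}$, the function
$\psi_n(w)=\varphi(a_n+\rho(a_n)w)-\Phi(a_n)$ equals $\phi_n$ at some point of
$\overline D(0,r)$. By \eqref{eq:scale} and the Arzel\`a-Ascoli theorem, we may assume
that $\psi_n$ converges locally uniformly to a finite function $\psi$. Then $\psi\ge\phi$
a.e.

Let $\mathcal G$ be the set of entire $g$ with $|g(w)|\le C_g(1+|w|)^{-N-2}e^{\phi(w)}$.
We claim that there is $M_1$ such that
\begin{equation}\label{eq:limit}
\int_\C|g|^pe^{-p\psi}\,dA\le M_1^p\int_\C|g'|^pe^{-p\psi}\,dA,\qquad g\in\mathcal G .
\end{equation}
Fix a cut-off function $\chi$ equal to $1$ on $D(0,1)$, and let $g_n=\chi(\cdot/j_n)g$.
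Here $j_n\to\infty$ so slowly that $|\phi_n-\phi|\le C_1$ on the support of $g_n$ for
large $n$. Since $\|g\|_{\phi,N}<\infty$, the norms $\|g_n\|_{\phi_n,N}$ are bounded and
$\|\bar\partial g_n\|_{\phi_n,N}\to0$. Lemma~\ref{le:dbar} provides entire functions $f_n$
with $\|f_n-g_n\|_{\phi_n,N-3}\to0$. Thus $f_n\to g$ locally uniformly, and by
\eqref{eq:L2point},
$$
|f_n(w)|+\frac{|f_n'(w)|}{1+|w|}\le C'_g(1+|w|)^{4-N}e^{\phi_n(w)} .
$$
Let $F_n(z)=e^{\Phi(a_n)}f_n(w)$. The last bound gives $F_n(0)\to0$. Now write the
inequality
$$
\|F_n\|_\sigma^p\lesssim|F_n(0)|^p+\|\rho F_n'\|_\sigma^p
$$
in the variable $w$. For fixed $w$ we have $\rho(z)/\rho(a_n)\to1$ and
$dm(z)/dA(w)\to2$. Both integrands are dominated by a multiple of the integrable function
$(1+|w|)^{p(6-N)+2}$. Letting $n\to\infty$ proves \eqref{eq:limit}.

Finally, let $0<\ep<1$. The function $\ep\phi$ has infinite Riesz mass, so
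\eqref{eq:peak}, with $N+6$ in place of $N$, gives an entire $g$ with
$$
g(0)=1,\qquad|g(w)|\le C_\ep(1+|w|)^{-N-2}e^{\ep\phi(w)} .
$$
Since $\ep\phi\le\phi+1$, we have $g\in\mathcal G$. Cauchy's estimate on $D(w,k/\ep)$
gives
$$
|g^{(k)}(w)|\le C'_\ep k^{N+2}(\ep e^{C_1})^k(1+|w|)^{-N-2}e^{\phi(w)},\qquad k\ge1 .
$$
So all the derivatives of $g$ lie in $\mathcal G$, and iterating \eqref{eq:limit} yields
$$
0<\Big(\int_\C|g|^pe^{-p\psi}\,dA\Big)^{1/p}\le C''_\ep k^{N+2}(M_1\ep e^{C_1})^k .
$$
If $M_1\ep e^{C_1}<1$, the right-hand side tends to $0$ as $k\to\infty$. This
contradiction proves the proposition. \qed

\subsection{Proof of Theorem \ref{th:main}}
The equivalence of (i) and (ii) is Lemma~\ref{le:order}, and the last assertion is
contained in Proposition~\ref{pr:upper}. By that proposition, (i) implies (a) for all
large $\lambda$. Whenever (a) holds, \eqref{eq:easy} shows that $\mu$ and $\mu_\lambda$
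control compact sets and define equivalent quasinorms on $H(\C)$. By
Lemma~\ref{le:shift}, $(\LP_1)$ then holds for $\mu$ if and only if it holds for
$\mu_\lambda$. By Propositions~\ref{pr:suff} and~\ref{pr:nec}, the latter is equivalent
to (b). \qed

\begin{remark}\label{rem:a}
Take any locally finite partition of $\C$ into squares $Q_j$ of $\beta$-diameter at most
$1$, with centers $c_j$. Choose $f\in H(\C)$ with $f(c_j)=0$ and
$$
|\rho(c_j)f'(c_j)|^pe^{-p\frac\alpha2|c_j|^2}|Q_j|\ge1 .
$$
Let $\omega$ spread the mass $|Q_j|$ uniformly over a disc $D(c_j,\ep_j)\subset Q_j$. If
the $\ep_j$ are small enough, then $\|f\|_\mu<\infty=\|\rho f'\|_\mu$, so $(\LP_1)$ fails.
Yet $\omega$ and the weight $1$ have the same mass on every $Q_j$. In particular, their
functions $\varphi_\lambda$ differ by a bounded amount, so $\omega$ satisfies (b) for
large $\lambda$.
\end{remark}

\section{Radial weights and $A_\infty$-type weights}\label{sec:app}

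\subsection{Proof of Theorem \ref{th:radial}}
Write $P(r)=\mu(\{|z|>r\})$ and $\|\cdot\|=\|\cdot\|_\mu$. If $(\LP_1)$ holds, then
\eqref{eq:T} gives $\|z^n\|\asymp n\|z^{n-2}\|$ for $n\ge2$. Hence
$$
(c_1\sqrt n)^n\le\|z^n\|\le(c_2\sqrt n)^n,\qquad n\ge1 .
$$
The upper bound for $P$ follows from $P(r)\le(c_2\sqrt n/r)^{np}$ with
$n=\lfloor r^2/(ec_2)^2\rfloor$. For the lower bound, the Cauchy-Schwarz inequality gives
$$
\|z^n\|^p\le r^{np}\mu(\C)+\|z^{2n}\|^{p/2}P(r)^{1/2}.
$$
If $n=\lceil4r^2/c_1^2\rceil$ and $r$ is large, the first term on the right is at most
$\frac12\|z^n\|^p$. So $P(r)\ge\frac14\big(c_1^2/(2c_2^2)\big)^{np}\ge e^{-Cr^2}$.

Conversely, assume the tail bounds. Let $\|f\|=1$, and let $W(r)$ be the mean of $|f|^p$
on $|z|=r$. By Hardy's convexity theorem, $\log W$ is a nondecreasing convex function of
$\log r$. If $x(r)$ is its right slope, then for $r\ge1$,
$$
1\ge W(2r)P(2r)\ge W(r)\,2^{x(r)}e^{-Cr^2}.
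$$
So there is $K$, independent of $f$, such that for each $r\ge1$ either $W(r)\le1$ or
$x(r)\le Kr^2$. Thus $W_1=\max\{W,W(1),1\}$ satisfies $0\le(\log W_1)'(r)\le Kr$ a.e., and
by \eqref{eq:beta},
$$
W(|\zeta|)\le W_1(|z|)\,e^{K\beta(z,\zeta)},\qquad z,\zeta\in\C .
$$
Since $\mu_\lambda$ is radial and $W(1)\le1/P(1)$, for $\lambda>K$ we get
$$
\|f\|_{\mu_\lambda}^p=\iint W(|\zeta|)e^{-\lambda\beta(z,\zeta)}\,dm(\zeta)\,d\mu(z)
\lesssim\int_\C W_1(|z|)\,d\mu(z)\lesssim1 .
$$
This is (a).

Next, $e^{-p\varphi_\lambda(z)}\le P(|z|/2)+\mu(\C)e^{-\lambda|z|^2/4}$. As $|z|^2$ is
subharmonic, this gives
$$
c|z|^2-C\le\Phi_\lambda(z)\le\varphi_\lambda(z)\le C(1+|z|^2).
$$
Hence $\Phi_\lambda(r)-\Phi_\lambda(r/K_1)\ge cr^2/2$ for a suitable $K_1>1$ and all large
$r$. Being radial and subharmonic, $\Phi_\lambda$ is a convex function of $\log r$.
Therefore $\Phi_\lambda'(r)\gtrsim r$ for a.e.\ large $r$, and (b) holds. \qed

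\subsection{Proof of Theorem \ref{th:local}}
We first replace $\omega$ by $\widehat\omega$. For weights in $\Ares$ this step is known;
see \cite[Section 2]{Ch}. Let $E\subset D_z$ with $|E|=\theta|D_z|>0$, and let $\omega_E$
be the mean of $\omega$ on $E$. Jensen's inequality on $E$ and on $D_z\setminus E$,
together with \eqref{eq:RJ}, gives
$$
\log\widehat\omega(z)-C\le\theta\log\omega_E+(1-\theta)\log\widehat\omega(z)+1 .
$$
So $\omega_E\ge e^{-(C+1)/\theta}\widehat\omega(z)$. For $\zeta\in D_z$, the set
$E=D_z\cap D_\zeta$ fills a fixed proportion of both discs, whence
$\widehat\omega(\zeta)\asymp\widehat\omega(z)$. Chaining along a segment, we obtain
\begin{equation}\label{eq:chain}
|\log\widehat\omega(z)-\log\widehat\omega(\zeta)|
\le C\big(1+|z-\zeta|(1+|z|+|\zeta|)^s\big).
\end{equation}

For $f\in H(\C)$, let $v=|f|^pe^{-p\frac\alpha2|\cdot|^2}$. The function
$\log v+p\frac\alpha2|\cdot-z|^2$ is subharmonic. So Jensen's inequality and
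\eqref{eq:RJ} give
$$
v(z)\lesssim\frac1{|D_z|}\int_{D_z}v\,dA,\qquad
v(z)\widehat\omega(z)\lesssim\frac1{|D_z|}\int_{D_z}v\omega\,dA .
$$
Integrate the first inequality against $\omega\,dA$ and the second against $dA$.
By Fubini's theorem and \eqref{eq:chain}, $\int v\omega\,dA\asymp\int v\widehat\omega\,dA$.

The function $\frac\alpha2|z|^2-\frac1p\log(\rho^2\widehat\omega)$ is almost Lipschitz by
\eqref{eq:chain}. Let $\varphi$ be a Lipschitz function at bounded distance from it, and
let $d\sigma=e^{-p\varphi}dm$. Then $\|f\|_\mu\asymp\|f\|_\sigma$. If $\mu$ is finite,
then $\sigma$ is finite and $\varphi$ is bounded below. In that case, by \eqref{eq:sub}
and Lemma~\ref{le:shift}, $(\LP_1)$ holds for $\mu$ if and only if it holds for $\sigma$.

\medskip
(i) If $s<1$, then \eqref{eq:chain} gives $\varphi(z)=(\frac\alpha2+o(1))|z|^2$, so $\mu$
is finite. It also shows that, for fixed $R$ and $\zeta=z(1-R/|z|^2)$,
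$$
\varphi(z)-\varphi(\zeta)\ge\alpha R-C-o(1),\qquad|z|\to\infty,
$$
with $C$ independent of $R$. Since $\beta(z,\zeta)\le3R$ for large $|z|$, the function
$\varphi$ descends. Apply Proposition~\ref{pr:suff} and Lemma~\ref{le:order}.

\medskip
(ii) If $s=1$, then $p\varphi(z)=-\log\mu(D_z)+O(1)$. Apply Propositions~\ref{pr:suff}
and~\ref{pr:nec}.

\medskip
(iii) Here $\varphi=\frac\alpha2|z|^2+O(\log(2+|z|))$, so $\mu$ is finite. The same
estimate holds for $\Phi$, because $\frac\alpha2|z|^2-C\log(K+|z|^2)$ is subharmonic for
large $K$. Suppose that $\Phi$ does not descend, and take $a_n$ as in \eqref{eq:bad}. Then
$$
\phi_n(w)=\alpha\rho(a_n)\operatorname{Re}(\overline{a_n}w)+O(\log|a_n|),
\qquad|w|\le|a_n| .
$$
By Jensen's formula on $D(0,|a_n|)$, the masses $\nu_n(D(0,s_n))$ are bounded for
$s_n=|a_n|^{1/2}$. But the same expansion gives
$\max_{|w|\le\sqrt{s_n}}\phi_n=(\alpha+o(1))\sqrt{s_n}$, contrary to
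Lemma~\ref{le:flat}. So $\Phi$ descends, and $(\LP_k)$ holds for every $k$.

For the sharpness, choose real numbers $a_n\ge100$ with $a_{n+1}\ge2a_n$, so large that
$\kappa(a_n-1)\ge n$ and $R_n=2n\log a_n$ satisfies
$$
n+n^2+n\log(1+a_n)\le R_n\le a_n .
$$
Put $w_n=(z-a_n)/\rho(a_n)$ and
$$
E(z)=\sum_n(R_n-|w_n|)^+,\qquad\omega=\rho^{-2}e^{p\alpha E}.
$$
The $n$-th term of $E$ is supported in $D(a_n,1)$. Thus $\omega$ has the required size,
$\mu$ is finite, and $|\nabla\log\omega|\lesssim1+|z|$. Moreover,
$-\log\mu(D_z)=p\alpha\psi(z)+O(1)$, where $\psi=\frac12|z|^2-E$.

Let $v_n(t)=t$ for $t\le n$ and $v_n(t)=n+n\log(t/n)$ for $t\ge n$. The function
$$
u_n(z)=\tfrac12|z|^2-\tfrac12|z-a_n|^2+v_n(|w_n|)-R_n
$$
is subharmonic, and $u_n(a_n)=\psi(a_n)$. We check that $u_n\le\psi$. For $|w_n|\le R_n$
this follows from $v_n(t)\le t$. For $|w_n|>R_n$, the inequality $n\log x\le n^2+x^2/4$
gives $v_n(|w_n|)-R_n\le\frac14|z-a_n|^2$. There we also have
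$E(z)\le\frac14|z-a_n|^2$, because for $j\ne n$ and $z\in D(a_j,1)$,
$$
R_j\le a_j^2/64\le\tfrac14|z-a_n|^2 .
$$

Let $\Psi$ be the largest subharmonic minorant of $\psi$. For $|w_n|\le n$,
$$
\Psi(z)-\Psi(a_n)\ge u_n(z)-u_n(a_n)=a_n\rho(a_n)\operatorname{Re}w_n+|w_n|\ge0 .
$$
So $\Psi$ does not descend, and $(\LP_1)$ fails by (ii). \qed

\end{document}
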